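\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[in]{fullpage}
\usepackage{framed}
\usepackage{thm-restate}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\yes}{\textsf{YES}}
\newcommand{\no}{\textsf{NO}}
\newcommand{\MIX}{\textsc{$(p,q)$-Mixing}}

\title{Mixing Circular Colorings: Surfaces and Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

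\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$(p,q)$-mixing} if any two of its circular $(p,q)$-colorings are
connected by recoloring one vertex at a time. We study this property for $2<p/q<4$,
and settle two problems left open by Brewster and Moore. The first is the complexity
of recognizing $(p,q)$-mixing planar graphs when $p/q<3$. We show that the problem is
solvable in polynomial time, for every fixed ratio in the range, on every fixed
surface. Beyond the plane, this is new even for ordinary $3$-colorings. The algorithm
rests on a topological statement: a non-mixing bipartite graph on a surface of Euler
genus $g$ has a winding coloring that wraps at most $(p-1)g+2$ faces. The second is
their conjecture that, for each ratio, mixing is characterized by finitely many
forbidden folds. We disprove it and determine its status for all but finitely many
ratios: for coprime $p$ and $q$ with $p\ge 400$, a finite family exists if and only if
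$p-2q\le 2$.
\end{abstract}

\section{Introduction}

\subsection{Circular Colorings and Mixing}

Recoloring is one of the basic subjects of combinatorial reconfiguration. Given a graph,
one asks whether all of its colorings can be reached from each other by changing the
color of one vertex at a time. This is the condition for the Glauber dynamics on
colorings to be irreducible. Cereceda, van den Heuvel, and Johnson~\cite{CHJmix} proved
that, for three colors, the question is $\mathsf{coNP}$-complete in general and is
solvable in polynomial time for planar graphs. Their proofs use the number of times that
a cycle of the graph winds around the triangle of colors.

The natural setting for such winding arguments is that of circular colorings~\cite{Zhu}.
Let $p$ and $q$ be positive integers with $p\ge 2q$. A \emph{$(p,q)$-coloring} of a graph
$G=(V,E)$ is a map $f\colon V\to\{0,\dots,p-1\}$ such that $q\le |f(u)-f(v)|\le p-q$ for
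every edge $uv$. For example, $(3,1)$-colorings are the proper $3$-colorings, and
$(2k+1,k)$-colorings are the homomorphisms to the odd cycle $C_{2k+1}$. Two colorings are
\emph{adjacent} if they differ at exactly one vertex. We call $G$ \emph{$(p,q)$-mixing}
if it has a $(p,q)$-coloring and any two of them are joined by a sequence of
$(p,q)$-colorings in which consecutive terms are adjacent. We deal with the following
problem.

\begin{framed}
\noindent\MIX

\noindent\textbf{Input.} A graph $G$.

\noindent\textbf{Question.} Is $G$ $(p,q)$-mixing?
\end{framed}

Winding numbers are invariant under recoloring when $2<p/q<4$, and we assume this range
throughout. Brewster and Moore~\cite{BM} characterized mixing in this range by winding
numbers (Theorem~\ref{thm:BM} below). They proved that \MIX{} is $\mathsf{coNP}$-complete
when $p=2q+1$, and that it is solvable in polynomial time for planar graphs when
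$3\le p/q<4$. Their algorithm, like that of~\cite{CHJmix}, splits the graph along
separating $4$-cycles. They showed that such a decomposition is not available when
$2<p/q<3$, and left the planar problem open in that range.

A second problem concerns obstructions. An \emph{elementary fold} identifies two distinct
non-adjacent vertices that have a common neighbor, and merges the resulting parallel
edges. We say that $G$ \emph{folds} to $H$ if $H$ is obtained from $G$ by a possibly
empty sequence of elementary folds. A connected bipartite graph is $3$-mixing if and only
if it does not fold to $C_6$~\cite{CHJmix}. More generally, it is $(2k+1,k)$-mixing if
and only if it does not fold to $C_{4k+2}$~\cite{BM}. This led to the following
conjecture.

\begin{conjecture}[Brewster and Moore~{\cite[Conjecture~2.8]{BM}}]\label{conj}
Let $2<p/q<4$. There is a finite family $\mathcal{G}_{p,q}$ of graphs such that a
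connected bipartite graph is $(p,q)$-mixing if and only if it folds to no member of
$\mathcal{G}_{p,q}$.
\end{conjecture}

We have stated the conjecture for connected bipartite graphs, as in the theorems that it
generalizes. This only makes it weaker, and it excludes trivial counterexamples such as
those obtained by adding isolated vertices.

\subsection{Our Contributions}\label{sec:contribution}

We first show that mixing is tractable in the whole range of ratios, not only on the
plane but on every fixed surface, orientable or not.

\begin{restatable}{theorem}{surfacealgo}\label{thm:surface}
For fixed $p$, $q$, and $g$ with $2<p/q<4$, \MIX{} can be solved in polynomial time for
graphs of Euler genus at most $g$.
\end{restatable}

To the best of our knowledge, no such algorithm was known for any surface other than the
sphere, even for $(p,q)=(3,1)$. The difficulty is that a coloring may wind around an
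unbounded number of faces, so that there are exponentially many winding patterns to
consider. We prove that a pattern involving at most $(p-1)g+2$ faces always suffices
(Theorem~\ref{thm:few}).

The remaining results are expressed in terms of the number
\[
  \lambda=\frac{2p}{p-2q},
\]
which ranges over the rationals larger than $4$. For $3$-colorings, $\lambda=6$. On the
plane two faces suffice, and Menger's theorem turns this into an explicit criterion. For a
connected plane graph $G$, let $\kappa(G)$ be the largest number of edge-disjoint paths
between two distinct vertices of the dual graph, where $\kappa(G)=0$ if $G$ is a tree.

\begin{restatable}{theorem}{planarchar}\label{thm:planar}
For a connected bipartite plane graph $G$, the following are equivalent:
\textup{(i)} $G$ is not $(p,q)$-mixing;
\textup{(ii)} $\kappa(G)\ge\lambda$;
\textup{(iii)} $G$ folds to the cycle of length $2\lceil\lambda/2\rceil$.
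In particular, \MIX{} can be solved in polynomial time for planar graphs even when $p$
and $q$ with $2<p/q<4$ are part of the input.
\end{restatable}

Thus, one forbidden fold is enough for planar graphs. The same is true for all graphs when
$\lambda$ is an even integer (Proposition~\ref{prop:even}), a case that includes the odd
cycles. For other ratios, the situation is quite different. Call a connected bipartite
graph \emph{fold-minimal} if it is not $(p,q)$-mixing, but every nonempty sequence of
elementary folds makes it $(p,q)$-mixing. Let $w$ be the denominator of $\lambda/2$ in
lowest terms, so that $w=1$ exactly when $\lambda$ is an even integer.

\begin{restatable}{theorem}{infinitefamily}\label{thm:infinite}
Suppose that $w\ge 2$. If $\lambda>36$ or $w\ge 12$, then there are infinitely many
fold-minimal graphs, and Conjecture~\ref{conj} is false for $(p,q)$.
\end{restatable}

For example, the conjecture fails for $p/q=74/35$, where $\lambda=37$, and for $p/q=27/7$,
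where $w=13$. Only finitely many ratios are not covered by these results.

\begin{restatable}{corollary}{classification}\label{cor:class}
Let $p$ and $q$ be coprime, with $2<p/q<4$ and $p\ge 400$. Then, Conjecture~\ref{conj}
holds for $(p,q)$ if and only if $p-2q\le 2$.
\end{restatable}

\subsection{Related Work}

For background on reconfiguration, we refer to the surveys of van den Heuvel~\cite{vdH}
and Nishimura~\cite{Nishimura}. Deciding whether two given $k$-colorings are connected is
solvable in polynomial time for $k=3$~\cite{CHJpath} and is $\mathsf{PSPACE}$-complete for
$k\ge4$~\cite{BC}. Brewster et al.~\cite{BMMN} extended this dichotomy to circular
colorings, with the threshold at $p/q=4$. Wrochna~\cite{Wrochna} developed the underlying
homotopy argument for homomorphisms to square-free graphs. The study of mixing for
circular colorings was initiated by Brewster and Noel~\cite{BN}.

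Winding numbers of colorings on a surface correspond to flows in the dual graph.
Dvo\v{r}\'ak and Pek\'arek~\cite{DP} and Bang et al.~\cite{BDHL} used this correspondence
to color embedded graphs in which almost all faces have length four. In that setting, few
faces can be sources or sinks to begin with. We place no restriction on the faces, and our
main task is to reduce the number of sources and sinks.

The planar case is close to the problem of retracting a planar graph to a cycle, studied
by Quilliot~\cite{Quilliot} and by Haney et al.~\cite{Haney}. The algorithm
of~\cite{Haney} is also based on disjoint paths between two faces. See also the recent
preprint~\cite{Retr}, which relates planarity to nonexpansive retractions onto cycles. We
do not claim that the metric content of Theorem~\ref{thm:planar} is new. Our contribution
there is its application to mixing, and we derive it from the theorem for general surfaces.

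\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and recalls the theorem of Brewster and Moore.
Section~\ref{sec:windings} restates mixing in terms of windings and treats the case of even
$\lambda$. Theorems~\ref{thm:surface} and~\ref{thm:planar} are proved in
Sections~\ref{sec:algo} and~\ref{sec:few}. The counterexamples
(Theorem~\ref{thm:infinite} and Corollary~\ref{cor:class}) are given in
Section~\ref{sec:infinite}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, except that parallel edges may occur in dual graphs and in
Section~\ref{sec:few}, and loops in dual graphs. Each edge gives two opposite
\emph{arcs}, and $uv$ also denotes the arc from $u$ to $v$. The length of a walk $X$ is
denoted by $|X|$. For a function $\theta$ on arcs, $\theta(X)$ is the sum of its values
along $X$.

A \emph{form} is a real function on arcs that takes opposite values on opposite arcs. For
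$\psi\colon V\to\R$, the form $d\psi$ is defined by $d\psi(uv)=\psi(v)-\psi(u)$. It sums
to zero on every closed walk. A form that sums to zero on every cycle sums to zero on
every closed walk. We also use the following standard fact. If $G$ is connected and a
function $\theta$ on arcs satisfies $\theta(X)\in L\Z$ for every closed walk $X$, then
there is $\varphi\colon V\to\R$ such that
\begin{equation}\label{eq:potential}
  \theta(uv)\equiv\varphi(v)-\varphi(u)\pmod L\qquad\text{for every arc }uv.
\end{equation}
Indeed, one can take the sum of $\theta$ along any walk from a fixed root.

For a $(p,q)$-coloring $f$, let $D_f(uv)=(f(v)-f(u))\bmod p$. Then,
$q\le D_f(uv)\le p-q$ and $D_f(uv)+D_f(vu)=p$. Moreover, $D_f(X)\in p\Z$ for every closed
walk $X$. The following is the only result on recoloring that we need.

\begin{theorem}[Brewster and Moore~{\cite[Theorem~2.5]{BM}}]\label{thm:BM}
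Let $2<p/q<4$, and let $G$ be a graph that has a $(p,q)$-coloring. Then, $G$ is
$(p,q)$-mixing if and only if $D_f(C)=p|C|/2$ for every $(p,q)$-coloring $f$ and every
cycle $C$.
\end{theorem}

In particular, a graph with an odd cycle is not $(p,q)$-mixing. A bipartite graph always
has a $(p,q)$-coloring, and it is $(p,q)$-mixing if and only if all of its components are.
Hence, we may restrict ourselves to connected bipartite graphs. This class is closed
under folds.

All embeddings are $2$-cell embeddings in closed surfaces; see~\cite{MT}. For a face $F$,
let $\bd F$ be its boundary walk, in an arbitrarily fixed direction. For a connected graph
embedded in a surface of Euler genus $g$, we have the following.
\begin{enumerate}
\item[(E1)] The face boundaries together traverse each edge exactly twice.
\item[(E2)] The cycle space over $\mathrm{GF}(2)$ is spanned by the face boundaries and $g$
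further cycles.
\end{enumerate}
For (E2), note that $r$ face boundaries span a space of dimension $r-1$, whereas the cycle
space has dimension $|E|-|V|+1=r-1+g$ by Euler's formula.

\section{Windings}\label{sec:windings}

In this section, we replace colorings by a real-valued notion that depends only on
$\lambda$.

\begin{definition}
For a real number $L>0$, an \emph{$L$-winding} of a graph is a form $\theta$ such that
$|\theta(a)|\le1$ for every arc $a$, $\theta(X)\in L\Z$ for every closed walk $X$, and
$\theta(X)\neq0$ for some closed walk $X$.
\end{definition}

An $L$-winding describes a map to a circle of length $L$ that stretches no edge and is
not null-homotopic. It sums to zero on every closed walk of length less than $L$. By
scaling, a graph with an $L$-winding has an $L'$-winding whenever $0<L'\le L$.

\begin{lemma}\label{lem:winding}
A connected bipartite graph $G$ is not $(p,q)$-mixing if and only if it has a
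$\lambda$-winding.
\end{lemma}

\begin{proof}
Suppose that $G$ is not $(p,q)$-mixing, and take $f$ and $C$ with $D_f(C)\ne p|C|/2$ by
Theorem~\ref{thm:BM}. Define $\theta(a)=(2D_f(a)-p)/(p-2q)$. This is a form with values in
$[-1,1]$. Since every closed walk $X$ has even length,
$\theta(X)=(2D_f(X)-p|X|)/(p-2q)$ belongs to $\lambda\Z$. We also have $\theta(C)\ne0$.

Conversely, let $\theta$ be a $\lambda$-winding, and put
$A(a)=p/2+(p-2q)\theta(a)/2\in[q,p-q]$. The sum of $A$ along any closed walk is in $p\Z$.
Take $\varphi$ as in~\eqref{eq:potential} for $A$ and the modulus $p$. Let
$f(v)=\lfloor\varphi(v)\rfloor\bmod p$, and let $\rho(v)\in[0,1)$ be the fractional part of
$\varphi(v)$. The number $A(uv)-d\rho(uv)$ is an integer congruent to $f(v)-f(u)$ modulo
$p$. It differs from $A(uv)$ by less than one, and so it lies in $[q,p-q]$. Thus, $f$ is a
$(p,q)$-coloring and $D_f=A-d\rho$. For a cycle $C$ with $\theta(C)\ne0$, we obtain
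$D_f(C)=A(C)\ne p|C|/2$, and Theorem~\ref{thm:BM} applies.
\end{proof}

When $L$ is an even integer, a similar rounding gives a homomorphism to $C_L$.

\begin{lemma}\label{lem:round}
Let $L\ge4$ be an even integer, and let $\theta$ be an $L$-winding of a connected bipartite
graph. Then, there are an $L$-winding $\theta'$ with values in $\{1,-1\}$ and a labeling
$\varphi'\colon V\to\Z_L$ such that $\varphi'(v)=\varphi'(u)+\theta'(uv)$ for every arc
$uv$, and $\theta'(X)=\theta(X)$ for every closed walk $X$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in~\eqref{eq:potential}. Choose $\rho(v)\in(-1,1]$ so that
$\varphi(v)+\rho(v)$ is an even integer on one side of the bipartition and an odd integer on
the other. Let $\varphi'=(\varphi+\rho)\bmod L$ and $\theta'=\theta+d\rho$. Each value of
$\theta'$ is an odd integer of absolute value less than $3$.
\end{proof}

We next relate windings to folds. The following two statements adapt arguments
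of~\cite{CHJmix,BM}.

\begin{lemma}\label{lem:pull}
Suppose that $H$ is obtained from $G$ by a nonempty sequence of elementary folds, the first
of which identifies two neighbors $x$ and $y$ of a vertex $z$. If $H$ has an $L$-winding,
then $G$ has an $L$-winding $\theta$ with $\theta(zx)=\theta(zy)$.
\end{lemma}

\begin{proof}
By induction, we may assume that there is only one fold. Give each arc of $G$ the value of
its image in $H$. It remains to find a closed walk of $G$ with nonzero sum. Take such a walk
in $H$, and lift it to $G$ arc by arc. The only possible gaps are between $x$ and $y$. We
fill each of them with the path through $z$, whose sum is zero.
\end{proof}

\begin{proposition}\label{prop:even}
Let $L\ge4$ be an even integer. A connected bipartite graph has an $L$-winding if and only
if it folds to $C_L$. In particular, if $\lambda$ is an even integer, then
Conjecture~\ref{conj} holds with $\mathcal{G}_{p,q}=\{C_\lambda\}$.
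\end{proposition}

\begin{proof}
Since $C_L$ has an $L$-winding, the ``if'' part follows from Lemma~\ref{lem:pull}. For the
converse, take $\theta'$ and $\varphi'$ as in Lemma~\ref{lem:round}. As long as some vertex
has two neighbors with the same label, we identify them. The labels define an $L$-winding of
the new graph, because the image of a closed walk keeps its sum. In the end, each vertex has
at most one outgoing arc of each of the values $1$ and $-1$. A path has no winding, so the
final graph is a cycle whose length is a multiple of $L$. An even cycle $v_0v_1v_2v_3\cdots$
of length $\ell\ge6$ folds to $C_{\ell-2}$ by identifying $v_0$ with $v_2$ and then $v_1$
with $v_3$. Hence, we reach $C_L$. The last assertion follows from Lemma~\ref{lem:winding}.
\end{proof}

\section{Algorithms for Embedded Graphs}\label{sec:algo}

We say that a winding $\theta$ of an embedded graph \emph{wraps} a face $F$ if
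$\theta(\bd F)\ne0$. Both of our algorithms are derived from the following theorem, which
we prove in Section~\ref{sec:few}.

\begin{theorem}\label{thm:few}
Let $G$ be a connected bipartite graph embedded in a surface of Euler genus $g$. If $G$ has
a $\lambda$-winding, then it has one that wraps at most $(p-1)g+2$ faces.
\end{theorem}

\subsection{Planar Graphs}

\planarchar*

\begin{proof}
Direct each face boundary so that the face is on its left. Then, each arc occurs in exactly
one face boundary. Furthermore, if arcs are counted with signs, then every closed walk is an
integer combination of face boundaries.

(i)$\Rightarrow$(ii). By Lemma~\ref{lem:winding} and Theorem~\ref{thm:few}, there is a
$\lambda$-winding $\theta$ that wraps at most two faces. It wraps at least one face, and
$\sum_F\theta(\bd F)=0$. Hence, it wraps exactly two faces $F$ and $F'$. Let $\mathcal{S}$
be any set of faces that contains $F$ but not $F'$. The sum of $\theta(\bd F'')$ over
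$F''\in\mathcal{S}$ equals $\theta(\bd F)$, whose absolute value is at least $\lambda$. In
this sum, all edges cancel except those that separate $\mathcal{S}$ from its complement.
Thus, there are at least $\lambda$ such edges, and $\kappa(G)\ge\lambda$ by Menger's theorem.

(ii)$\Rightarrow$(iii). Take $k=\kappa(G)$ edge-disjoint dual paths from a face $F$ to a
face $F'$. Whenever the $i$th path leaves a face across an edge, let $\zeta_i$ be $1$ on the
arc of this edge that has the face on its left, and $-1$ on the opposite arc. Let $\zeta_i$
be zero elsewhere. Then, $\zeta_i(\bd F)=1$, $\zeta_i(\bd F')=-1$, and $\zeta_i$ sums to zero
on all other face boundaries. Therefore, for each closed walk $X$, the integer $\zeta_i(X)$
does not depend on $i$. It follows that $\zeta_1+\dots+\zeta_k$ is a $k$-winding. All faces
have even length, so every cut of the dual graph is even, and so is $k$. Hence,
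$k\ge2\lceil\lambda/2\rceil$, and (iii) follows from scaling and
Proposition~\ref{prop:even}.

(iii)$\Rightarrow$(i). This follows from Proposition~\ref{prop:even}, scaling, and
Lemma~\ref{lem:winding}.

Finally, $\kappa(G)$ can be computed by one maximum flow computation for each pair of faces.
\end{proof}

\subsection{Graphs on a Fixed Surface}

On other surfaces, two dual paths with the same ends may have different intersection numbers
with a closed walk, and so the connectivity of the dual graph is no longer enough. Instead,
we enumerate the winding numbers.

\surfacealgo*

\begin{proof}
We may assume that the input graph $G=(V,E)$ is connected and bipartite, and has a cycle.
For fixed $g$, an embedding of Euler genus at most $g$ can be found in linear
time~\cite{Mohar}, and we now let $g$ denote the Euler genus of this embedding. By Gaussian
elimination, we find cycles $Z_1,\dots,Z_g$ as in (E2). Let $\mathcal{B}$ consist of these
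cycles and all face boundaries, and fix a spanning tree $T$.

Consider forms $\zeta$ that vanish on $T$. The map
$\zeta\mapsto(\zeta(X))_{X\in\mathcal{B}}$ is given by an integer matrix whose columns are
indexed by the edges outside $T$. By (E2), this matrix has full column rank modulo $2$, and
hence over $\R$. Thus, $\zeta$ is determined by its sums on $\mathcal{B}$.

We run Algorithm~\ref{alg}. If it finds $\zeta$ and $\psi$, then $\lambda\zeta+d\psi$ is a
$\lambda$-winding. Indeed, its values lie in $[-1,1]$ by the inequalities for the two arcs of
each edge, and the integral form $\zeta$ has a nonzero sum on some fundamental cycle of $T$.

Conversely, suppose that $G$ is not $(p,q)$-mixing, and take a $\lambda$-winding $\theta$ as
in Theorem~\ref{thm:few}. Choose $\psi$ so that $d\psi=\theta$ on $T$, and put
$\zeta=(\theta-d\psi)/\lambda$. The value of $\zeta$ on an arc outside $T$ is
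$\theta(C)/\lambda$ for the corresponding fundamental cycle $C$. Hence, $\zeta$ is integral
and nonzero. Since $|\zeta(X)|\le|X|\le2|E|$ for $X\in\mathcal{B}$, the algorithm examines
$\zeta$. Its answer is therefore correct by Lemma~\ref{lem:winding}.

There are $|E|^{O(pg+1)}$ choices of $z$. For each of them, we solve one system of linear
equations and one system of difference constraints, the latter by the Bellman--Ford algorithm.
\end{proof}

\begin{algorithm}[ht]
\KwInput{A connected bipartite graph $G$ embedded in a surface of Euler genus $g$.}
\KwOutput{Is $G$ $(p,q)$-mixing?}
Compute $\mathcal{B}$ and a spanning tree $T$\;
\ForEach{nonzero $z\colon\mathcal{B}\to\{-2|E|,\dots,2|E|\}$ that is nonzero on at most
$(p-1)g+2$ face boundaries}{
  \If{an integral form $\zeta$ vanishes on $T$ and satisfies $\zeta(X)=z(X)$ for all
  $X\in\mathcal{B}$}{
    \If{some $\psi\colon V\to\R$ satisfies $\psi(v)-\psi(u)\le1-\lambda\zeta(uv)$ for all
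    arcs $uv$}{\Return{\no}}
  }
}
\Return{\yes}
\caption{Mixing on a fixed surface}\label{alg}
\end{algorithm}

\section{Proof of Theorem~\ref{thm:few}}\label{sec:few}

We take a winding that wraps as few faces as possible, and fold the graph until every face
boundary runs monotonically around the circle. A reflection argument then shows that the
preimage of each half of the circle has a component that meets all wrapped faces. Such a
component contains many vertices of degree larger than two, counted with multiplicity, and
Euler's formula limits how often this can happen. The first step uses folds in the sense of
Stallings~\cite{Stallings}. The reflection of a component is familiar from cluster algorithms
for spin systems~\cite{Wolff}.

\subsection{Preliminaries for the Proof}

Let $H$ be obtained from $G$ by replacing each edge with a path of length $p-2q$. Then, $H$ is
connected and bipartite, and has the same faces as $G$. Since $(p-2q)\lambda=2p$, a
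$\lambda$-winding of $G$ gives a $2p$-winding of $H$ if we copy each value along the
corresponding path. Conversely, a $2p$-winding of $H$ gives a $\lambda$-winding of $G$ if we
average along each path. Both operations preserve the set of wrapped faces.

Let $\theta$ be a $2p$-winding of $H$ that wraps the minimum number $t$ of faces. Our goal is
to show that $t\le(p-1)g+2$, and so we may assume that $t\ge1$. By Lemma~\ref{lem:round}, we
may also assume that $\theta$ takes the values $\pm1$ and comes from a labeling
$\varphi\colon V(H)\to\Z_{2p}$. In any multigraph labeled in this way, we call the difference
$\pm1$ of the labels along an arc its \emph{step}.

\subsection{Folding the Face Boundaries}

We say that two closed walks are \emph{equivalent} if, on each edge, they have the same number
of forward traversals minus backward traversals. Every form has the same sum on equivalent
walks. A walk of length zero is called \emph{trivial}.

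\begin{lemma}\label{lem:foldfaces}
There are a connected labeled multigraph $H'$, a label-preserving map $\pi$ from $H$ onto
$H'$ that sends edges to edges, and a closed walk $X_F$ in $H'$ for each face $F$ of $H$,
with the following properties.
\begin{enumerate}
\item[\textup{(F1)}] $X_F$ is equivalent to $\pi(\bd F)$.
\item[\textup{(F2)}] Each closed walk of $H'$ is equivalent to the image of a closed walk of $H$.
\item[\textup{(F3)}] The walks $X_F$ together traverse each edge at most twice.
\item[\textup{(F4)}] For each $F$, all steps of $X_F$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $H'=H$ and $X_F=\bd F$, for which (F1)--(F3) hold by (E1). Suppose that some $X_F$
has two cyclically consecutive arcs with opposite steps, say $a$ from $u$ to $v$ and $b$ from
$v$ to $u'$. Then, $u$ and $u'$ have the same label. Identify $u$ with $u'$ and the edge of $a$
with the edge of $b$, if they are not already equal. No other edges are merged. The arcs $a$
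and $b$ are now opposite, and we delete these two occurrences from $X_F$.

This preserves (F1). It preserves (F2) by the lifting argument of Lemma~\ref{lem:pull}: a gap
between $u$ and $u'$ is filled with $ab$ or its reverse, whose image goes back and forth along
one edge. If two distinct edges are merged, then each of them has at most one remaining
traversal, and so (F3) is preserved. The total length of the walks decreases, and hence the
process stops with (F4).
\end{proof}

By (F1) and (F4), $X_F$ is nontrivial exactly for the $t$ faces wrapped by $\theta$. Reversing
$\bd F$ and $X_F$ if necessary, we assume that all steps of these $t$ walks are $+1$.

Let $H''$ be obtained from $H'$ by repeatedly deleting vertices of degree one. Each vertex of a
nontrivial $X_F$ is incident with two distinct edges of $X_F$, one to a label one higher and one
to a label one lower. Hence, $H''$ contains all nontrivial walks $X_F$. It is connected and has
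minimum degree at least two. In what follows, degrees are taken in $H''$.

\begin{lemma}\label{lem:euler}
$\sum_{v\in V(H'')}(\deg v-2)\le2(t-2+g)$.
\end{lemma}

\begin{proof}
By (E2), (F1), and (F2), the cycle space of $H'$ over $\mathrm{GF}(2)$ is spanned by the $t$
nontrivial walks $X_F$ and $g$ further elements. By (E1) and (F1), the sum of these $t$ walks
is zero modulo $2$. Thus, $|E(H')|-|V(H')|+1\le t-1+g$. The left-hand side of the lemma is
$2(|E(H'')|-|V(H'')|)=2(|E(H')|-|V(H')|)$.
\end{proof}

\subsection{Reflecting a Half of the Circle}

For $h\in\Z_{2p}$, let $U_h$ be the set of vertices of $H''$ whose labels are in
$\{h+1,\dots,h+p-1\}$. The next lemma is where we use the minimality of $t$.

\begin{lemma}\label{lem:band}
For every $h\in\Z_{2p}$, we have $\sum_{v\in U_h}(\deg v-2)\ge t-2$.
\end{lemma}

\begin{proof}
A nontrivial walk $X_F$ visits all labels. Let $K$ be the vertex set of a component of
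$H''[U_h]$ that meets such a walk. We claim that $K$ meets all $t$ of them.

Replace the label $\ell$ of each vertex in $U_h\setminus K$ by $2h-\ell$. This reflection fixes
$h$ and $h+p$, and every edge leaving a component of $H''[U_h]$ ends at one of these two labels.
Hence, adjacent vertices still have labels that differ by $\pm1$. Let $\eta$ be the form given
by the new steps, extended by zero to the rest of $H'$. Its sum on any closed walk of $H'$ is in
$2p\Z$, because $H'$ is obtained from $H''$ by attaching trees.

In terms of the old labels, a nontrivial walk $X_F$ consists alternately of paths from $h$ to
$h+p$ and paths from $h+p$ to $h$, all of length $p$. A path of the second kind contributes $p$
to $\eta(X_F)$. The inner vertices of a path of the first kind lie in one component of
$H''[U_h]$. The path contributes $p$ if this component is $K$, and $-p$ otherwise. Therefore,
$\eta(X_F)\neq0$ if and only if $X_F$ meets $K$. Give each arc of $H$ the value of $\eta$ on its
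image under $\pi$. By (F1), we obtain a $2p$-winding of $H$ that wraps exactly the faces $F$ for
which $X_F$ is nontrivial and meets $K$. The claim follows from the minimality of $t$.

Each of the $t$ walks enters $K$ and leaves it. By (F3), at least $t$ edges have exactly one end
in $K$. Since $K$ induces a connected graph, $\sum_{v\in K}\deg v\ge2(|K|-1)+t$. Thus,
$\sum_{v\in K}(\deg v-2)\ge t-2$, and the remaining terms of the sum over $U_h$ are nonnegative.
\end{proof}

We now add up Lemma~\ref{lem:band} over the $2p$ values of $h$. Each vertex belongs to exactly
$p-1$ of the sets $U_h$, and so Lemma~\ref{lem:euler} gives
\[
  2p\,(t-2)\le(p-1)\sum_{v\in V(H'')}(\deg v-2)\le2(p-1)(t-2+g).
\]
That is, $t-2\le(p-1)g$. This proves Theorem~\ref{thm:few}.

\section{Infinitely Many Fold-Minimal Graphs}\label{sec:infinite}

In this section, we assume that $w\ge2$. A long cycle has many $\lambda$-windings, and it can be
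folded because most of them leave some slack. We add chords to a long cycle so that only one
winding survives up to sign, and this winding has no slack on the cycle.

\subsection{A Sufficient Condition}

For an integer $k$, the number $k\lambda$ is an even integer if and only if $w$ divides $k$. If
$w$ does not divide $k$, then there is a unique odd integer $o(k)$ such that
\[
  \delta(k):=o(k)-k\lambda\in(-1,1).
\]
Note that $o(-k)=-o(k)$. Note also that $\delta(k)=\delta(k')$ if and only if
$(k-k')\lambda$ is an even integer, that is, $k\equiv k'\pmod w$.

Let $M$ be a positive multiple of $2w$, and put $n=M\lambda$, which is a multiple of $4$. Let $C$
be the cycle on $\Z_n$ with the arcs from $u$ to $u+1$. A \emph{$k$-chord} is an edge from a
vertex $u$ to $u+o(k)$. Every graph $G$ that consists of $C$ and some chords is connected and
bipartite. Define a form $\theta$ on $G$ by $\theta=1$ on the arcs of $C$, and $\theta=\delta(k)$
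on the arc of a $k$-chord from $u$ to $u+o(k)$. In both cases, $\theta(uv)$ is the unique number
in $[-1,1]$ congruent to $v-u$ modulo $\lambda$. This makes sense because $n\in\lambda\Z$ and
$\lambda>4$. Hence, $\theta$ is well defined, and it is a $\lambda$-winding with $\theta(C)=n$.

\begin{lemma}\label{lem:rigid}
Suppose that $G$ contains a $1$-chord and satisfies the following.
\begin{enumerate}
\item[\textup{(R1)}] At each vertex, $\theta$ takes distinct values on the outgoing arcs.
\item[\textup{(R2)}] If a form vanishes on every arc of $C$ and sums to zero on every closed walk
of length less than $\lambda$, then it is identically zero.
\end{enumerate}
Then, $G$ is fold-minimal.
\end{lemma}

\begin{proof}
We first show that $\theta$ and $-\theta$ are the only $\lambda$-windings. Let $\theta'$ be a
$\lambda$-winding, and put $c=\theta'(C)/n\in[-1,1]$. Since $\theta'-c\theta$ sums to zero on the
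spanning cycle $C$, it agrees with some $d\psi$ on the arcs of $C$. By (R2), we have
$\theta'=c\theta+d\psi$ on all arcs. In particular, $c\ne0$.

Consider the closed walk that follows $C$ for $o(1)$ steps and returns along a $1$-chord. The sum
of $\theta$ on it is $o(1)-\delta(1)=\lambda$, and so the sum of $\theta'$ is $c\lambda$. Hence,
$c$ is an integer, and $c=\pm1$. Now $\theta'(C)=cn$ forces $\theta'=c$ on every arc of $C$. Thus,
$\psi$ is constant and $\theta'=\pm\theta$.

By Lemma~\ref{lem:winding}, $G$ is not $(p,q)$-mixing. If a nonempty sequence of folds produced a
graph that is not $(p,q)$-mixing, then Lemmas~\ref{lem:winding} and~\ref{lem:pull} would give a
$\lambda$-winding of $G$ with equal values on two arcs leaving the same vertex. This contradicts
(R1).
\end{proof}

The cycle $C$ goes $M$ times around the circle of length $\lambda$. We represent these $M$ turns by
the vertices $0,\dots,M-1$ of a convex polygon, and choose the chords according to a
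\emph{dissection} of the polygon, that is, a set of noncrossing diagonals. Its \emph{edges} are the
sides and the diagonals, and its \emph{cells} are the regions into which the polygon is divided.
An edge from $j$ to $j'$ will be represented by $(j'-j)$-chords from a vertex near $j\lambda$ to a
vertex near $j'\lambda$. All sides are represented by $1$-chords, since $o(1-M)=o(1)-n$. To verify
(R2), we use the following observation.

\begin{lemma}\label{lem:cells}
Let $\alpha$ be a form on the edges of a dissection. Suppose that $\alpha$ has the same value
$\beta$ on all sides from $j$ to $j+1$ \textup{(}modulo $M$\textup{)}, and sums to zero around each
cell. Then, $\alpha$ is identically zero.
\end{lemma}

\begin{proof}
Summing over all cells gives $M\beta=0$. Summing over the cells on one side of a diagonal then shows
that $\alpha$ vanishes on that diagonal.
\end{proof}

\subsection{Case When $\lambda>36$}

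In this case there is enough room to use chords that form a matching.

\begin{lemma}\label{lem:largelambda}
If $w\ge2$ and $\lambda>36$, then there is a fold-minimal graph on $M\lambda$ vertices for every
positive multiple $M$ of $2w$.
\end{lemma}

\begin{proof}
Put $o=o(1)$, and add the $1$-chord from $u$ to $u+o$ for every $u\equiv0\pmod4$. These chords form
a matching. The vertices that they do not cover are those congruent to $2$ or $o+2$ modulo $4$, and
we call them \emph{free}. For $0\le j<M$, let $I_j$ be the set of integers in the open interval
$(j\lambda-3,j\lambda+3)$, taken modulo $n$. These sets are disjoint, and any two vertices of $I_j$
are joined by a subpath of $C$ of length at most $5$.

Consider the dissection with the diagonals $\{j,M-1-j\}$, where $1\le j\le M/2-2$ and $w$ does not
divide $M-1-2j$. No two consecutive values of $j$ are omitted. Otherwise $w$ would divide both $2$
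and an odd number. Hence, each cell has at most six edges.

For each such diagonal, put $j'=M-1-j$ and $k=j'-j$. Choose an integer
$u\in[j\lambda-2,j\lambda+2)$ such that $u\equiv2\pmod4$ if $o(k)\equiv o\pmod4$, and
$u\equiv o+2\pmod 4$ otherwise. In both cases, $u$ and $u+o(k)$ are free. We add the $k$-chord
between them, which goes from $I_j$ to $I_{j'}$. Let $G$ be the resulting graph. Since the diagonals
have no common ends, each vertex of $G$ is on at most one chord. Thus, (R1) holds.

Let $\eta$ be a form as in (R2). The $1$-chords at $u$ and $u+4$ form a closed walk of length $10$
with two subpaths of $C$. Hence, $\eta$ has a common value $\beta$ on the $1$-chords that we added
first. For each $j$, one of them starts in $[j\lambda-2,j\lambda+2)$, and so it goes from $I_j$ to
$I_{j+1}$. We use it to represent the side from $j$ to $j+1$. Let $\alpha$ assign to each edge of the
dissection the value of $\eta$ on its chord. The chords of a cell can be joined, by subpaths of $C$
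inside the sets $I_j$, into a closed walk of length at most $6+6\cdot5=36<\lambda$. Therefore,
$\alpha$ sums to zero around each cell. By Lemma~\ref{lem:cells}, $\eta$ vanishes on all chords. This
shows (R2), and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{Case When $w\ge12$}

When $\lambda$ is close to $4$, we can only rely on closed walks of length four. We therefore use a
triangulation, and allow several chords at a vertex. To keep (R1), we need the following lemma.

\begin{lemma}\label{lem:triangulation}
Let $w\ge12$ and $M=2Nw$ with $N\ge1$. The polygon has a triangulation in which, for each vertex $j$,
the vertex $j$ and its neighbors are pairwise incongruent modulo $w$.
\end{lemma}

\begin{proof}
Let $a_1<\dots<a_{3N}$ be the vertices in $[0,Nw)$ with residues $0$, $4$, or $8$ modulo $w$. Let
$b_1>\dots>b_{3N}$ be the vertices in $[Nw,M)$ with residues $2$, $6$, or $10$. We call these the
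\emph{main} vertices. The gaps between cyclically consecutive main vertices are $4$, $w-8$, $w-6$,
or $w-10$, and at least one of any two consecutive gaps is $4$. Thus, each gap is at least $2$, and
any two consecutive gaps add up to less than $w$.

Join each two cyclically consecutive main vertices $x$ and $y$, where $y$ follows $x$. Triangulate
the piece $x,x+1,\dots,y$ by joining $x+1$ to all of its other vertices. Triangulate the polygon on the
main vertices by the edges $a_ib_i$ and $a_ib_{i+1}$.

A vertex that is not main lies, together with all of its neighbors, in a single piece, which has fewer
than $w$ consecutive vertices. So the assertion holds for it. Let $y$ be a main vertex, and let $x$ be
the preceding main vertex. The neighbors of $y$ that are not main are among $x+1$, $y-1$, and $y+1$.
They lie within two consecutive gaps, and so distinct ones have distinct residues. These residues belong
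to $\{1,3,\dots,11\}\cup\{w-1\}$, which is disjoint from $\{0,2,\dots,10\}$ since $w\ge12$. Finally, $y$
and its main neighbors consist of at most three consecutive terms of each of the sequences $(a_i)$ and
$(b_i)$, and these have distinct residues in $\{0,2,\dots,10\}$.
\end{proof}

\begin{lemma}\label{lem:largew}
If $w\ge12$, then there is a fold-minimal graph on $M\lambda$ vertices for every positive multiple $M$
of $2w$.
\end{lemma}

\begin{proof}
Take a triangulation as in Lemma~\ref{lem:triangulation}. For $0\le j<M$, let $I_j$ be the set of the
three integers in $[j\lambda,j\lambda+3)$. These sets are disjoint, since $\lambda>4$. Add all $n$ of
the $1$-chords to $C$. For each diagonal $\{j,j'\}$, add all $(j'-j)$-chords that go from $I_j$ to
$I_{j'}$. These are defined because $j\not\equiv j'\pmod w$. Let $G$ be the resulting graph.

At a vertex of $I_j$, there is at most one chord for each neighbor $j'$ of $j$ in the triangulation, and
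its outgoing arc has the value $\delta(j'-j)$. These values are distinct by
Lemma~\ref{lem:triangulation}. At any other vertex, the chords have the values $\delta(1)$ and
$\delta(-1)$, which are distinct as $w>2$. Thus, (R1) holds.

Let $\eta$ be a form as in (R2). Two $k$-chords that start at $u$ and $u+1$ form a closed walk of length
four with two edges of $C$, and so $\eta$ has the same value on them. Hence, $\eta$ has a common value
$\beta$ on all $1$-chords. Similarly, it has a common value $\alpha(j,j')$ on the chords added for a
diagonal from $j$ to $j'$, because their starting vertices are consecutive. Put $\alpha=\beta$ on the
sides.

Consider a triangle $j_1j_2j_3$, and put $k_1=j_2-j_1$, $k_2=j_3-j_2$, and $k_3=j_1-j_3$. Since
$k_1+k_2+k_3=0$, the odd integer
\[
  s=o(k_1)+o(k_2)+o(k_3)=\delta(k_1)+\delta(k_2)+\delta(k_3)
\]
has absolute value less than $3$, and so $s=\pm1$. For an integer $u_1$, define $u_{i+1}=u_i+o(k_i)$ for
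$i=1,2,3$. Then, $u_4=u_1+s$. Put $j_4=j_1$ and $x_i=u_i-j_i\lambda$. We have $|x_{i+1}-x_i|<1$ for
$i=1,2,3$ and $|x_4-x_1|=1$, so any two of $x_1,\dots,x_4$ differ by less than $2$. Increasing $u_1$ by
one increases all of them by one. Hence, we can choose $u_1$ so that their minimum is in $[0,1)$, and
then $u_i\in I_{j_i}$ for all $i$.

It follows that $u_1u_2u_3u_4u_1$ is a closed walk of $G$, consisting of one chord for each edge of the
triangle and one edge of $C$. In particular, each diagonal has at least one chord. Since $4<\lambda$, the
form $\alpha$ sums to zero around the triangle. By Lemma~\ref{lem:cells}, $\eta$ vanishes on all chords.
This shows (R2), and Lemma~\ref{lem:rigid} applies.
\end{proof}

We can now prove the two statements announced in Section~\ref{sec:contribution}.

\infinitefamily*

\begin{proof}
Lemmas~\ref{lem:largelambda} and~\ref{lem:largew} give arbitrarily large fold-minimal graphs. Let
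$\mathcal{G}_{p,q}$ be any family that characterizes mixing as in Conjecture~\ref{conj}, and let $G$ be
fold-minimal. Then, $G$ folds to some $H\in\mathcal{G}_{p,q}$. The graph $H$ is connected and bipartite
and folds to itself, and so it is not $(p,q)$-mixing. By fold-minimality, $H$ is isomorphic to $G$.
Hence, $\mathcal{G}_{p,q}$ is infinite.
\end{proof}

\classification*

\begin{proof}
Since $p$ and $q$ are coprime, $w=(p-2q)/\gcd(p,2)$. Thus, $w=1$ if and only if $p-2q\le2$, and in this
case Proposition~\ref{prop:even} applies. If $2\le w\le11$, then $p-2q\le22$ and
$\lambda\ge800/22>36$. Therefore, Theorem~\ref{thm:infinite} applies whenever $w\ge2$.
\end{proof}

\section{Concluding Remarks}

Several questions remain. The exponent of our algorithm for surfaces is $O(pg+1)$. We do not know whether
\MIX{} is fixed-parameter tractable with respect to $g$, or whether the bound in Theorem~\ref{thm:few} can
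be made independent of $p$. It would also be interesting to determine the minor-closed classes on which
the problem is tractable.

We have not decided Conjecture~\ref{conj} for the finitely many ratios with $2\le w\le11$ and
$\lambda<36$, and we made no attempt to optimize these two constants. Finally,
Theorem~\ref{thm:planar} shows that the only planar fold-minimal graph is a cycle. One may ask whether,
for each ratio, only finitely many fold-minimal graphs embed in a given surface.

\end{document}
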